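\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Cay}{Cay}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[Cayley graphs on metabelian nilpotent groups]{Cayley graphs on nilpotent
groups of class two and on metabelian nilpotent groups of odd order are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite nilpotent group whose commutator subgroup $G'$ is abelian.
We prove that all connected Cayley graphs on $G$ are hamiltonian if $|G|$ is odd,
or if every subgroup of $G'$ is normal in $G$. The second condition holds for all
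groups of class two, and whenever $G'$ is cyclic.
\end{abstract}

\maketitle

\section{Introduction}

A long-standing conjecture predicts a hamiltonian cycle in each connected Cayley
graph; the surveys \cite{CG,WG} describe its history. (All groups here are finite,
and $K_2$ is regarded as hamiltonian.) Work of Maru\v si\v c \cite{Mar},
Durnberger \cite{Dur}, and Keating and Witte \cite{KW} settled the case where the
commutator subgroup $G'$ is cyclic of prime-power order. For nilpotent groups,
the two principal results are these:

\begin{thm}[Witte \cite{Wit}] \label{Witte}
Connected Cayley graphs on nontrivial groups of prime-power order are hamiltonian.
\end{thm}

\begin{thm}[Ghaderpour and Morris \cite{GM}] \label{GM}
Connected Cayley graphs on a nontrivial nilpotent group $G$ are hamiltonian
whenever $G'$ is cyclic.
\end{thm}

Theorem~\ref{GM} is proved by lifting a hamiltonian cycle from $G/G'$ in one step,
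which is possible only when $G'$ is cyclic. We extend it to abelian commutator
subgroups of arbitrary rank:

\begin{thm} \label{Main}
Let $G$ be a nontrivial nilpotent group, such that $G'$ is abelian. Assume that either
\begin{enumerate}
\item $|G|$ is odd, or
\item every subgroup of $G'$ is normal in $G$.
\end{enumerate}
Then all connected Cayley graphs on $G$ are hamiltonian.
\end{thm}

Condition (2) holds if $G'$ is cyclic or central. Also, $G'$ is abelian in every
group of class at most three. Therefore:

\begin{cor}
Connected Cayley graphs are hamiltonian on all nilpotent groups of class two,
and on all nilpotent groups of class three that have odd order.
\end{cor}

We do not settle the case where $G'$ is abelian and both (1) and (2) fail, nor the
case of a general nilpotent group.

The proof uses two familiar tools: the Factor Group Lemma \cite[\S2.2]{WG}, and the
merging of cycles across a square, as in \cite[\S5]{GM}. The new feature is that we
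lift in many steps, through subgroups that need not be normal. Each step destroys
a few paths of a special shape, but makes several copies of the remaining ones,
so the supply never runs out.

\begin{rem}
Other related results include the following.
\begin{enumerate}
\item Morris \cite{MorNilp} found hamiltonian \emph{paths} when $G$ is nilpotent and
either the generating set has two elements or $|G'|$ is a prime power.
\item Without assuming nilpotence, Morris found hamiltonian cycles when $|G|$ is odd
and $G'$ is cyclic of order $p^\mu q^\nu$ \cite{Morpq}, and when $|G'|=2p$ with $p$
an odd prime \cite{Mor2p}.
\item Maghsoudi, Maru\v si\v c, and Miraftab \cite{MMM} extended Theorem~\ref{Witte}
to vertex-transitive graphs of prime-power order.
\item Li and Methuku \cite{LM} obtained cycles of length $|G|^{1-o(1)}$ for nilpotent
groups of bounded rank and class, by lifting through successive central extensions.
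Ma and Zhao \cite{MZ} obtained cycles of linear length in all connected
vertex-transitive graphs. Hamiltonian cycles exist in large connected Cayley graphs
of valence at least $|G|^{1-c}$, for an absolute constant $c>0$ \cite{BDMP}.
\end{enumerate}
\end{rem}

\section{Assumptions, notation, and outline of the proof}

The Cayley graph $\Cay(G;S)$ has vertex set $G$, with $g$ adjacent to $gs^{\pm1}$
for $s\in S$.

\begin{notation} \label{Not}
The following are fixed in Sections \ref{Prelim}--\ref{EvenSect}.
\begin{itemize}
\item $G$ is nilpotent, $G'$ is abelian, and $S$ is a minimal generating set of $G$.
\item $b\in S$ is an element whose order is not a prime power, and $T=S\setminus\{b\}$.
\item $L=[b,G]$. This is an abelian normal subgroup, which we write additively.
Note that $b$ is central modulo $L$.
\item $N=\langle b\rangle L$ is the normal closure of $b$.
\item $m=|N:L|$ and $M=|G:N|$. We assume $M\ge3$.
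\item $m_p$ is the largest power of the prime $p$ that divides $m$, and $\mu=\max_p m_p$.
\item $(t_0,\dots,t_{M-1})$ is a hamiltonian cycle in $\Cay(G/N;T)$, with
$t_j\in T\cup T^{-1}$. We extend it periodically, and choose $g_j\in G$ with
$g_{j+1}=g_jt_j$ for $j\in\Z$. We are free to shift the index $j$.
\end{itemize}
\end{notation}

\begin{defn}
For a subgroup $K$ of $L$, the graph $Y_K$ has the cosets $Kg$ as its vertices. It has
\begin{itemize}
\item a \emph{horizontal} edge leading \emph{rightward} from $Kg$ to $Kgb$, for $g\in G$, and
\item a \emph{vertical} edge leading \emph{upward} from $Kg$ to $Kgt_j$, for $g\in Ng_j$.
\end{itemize}
Edges may be traversed in either direction. Thus $Y_0$ is a spanning subgraph of
$\Cay(G;S)$. For $K'\subseteq K$, the map $Y_{K'}\to Y_K$ is a regular covering with
group $K/K'$.

The graph $Y=Y_L$ is a toroidal grid. Its vertices are $(x,j)=Lg_jb^x$, with
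$x\in\Z_m$, and there is a constant $\kappa$ such that $(x,j+M)=(x-\kappa,j)$.
The vertex $(x,j)$ is in \emph{column}~$x$ and \emph{row}~$j$. \emph{Band}~$j$ is the
ring of $m$ squares between rows $j$ and $j+1$. A square or horizontal edge between
columns $x$ and $x+1$ has \emph{position}~$x$. We use the same words for lifts to
$Y_K$, but a lift of a square is called a \emph{square} only if it is a $4$-cycle.
\end{defn}

\begin{defn}
The \emph{voltage} of a closed walk in $Y_K$ that starts at $Kg$ and has labels
$s_1,\dots,s_n$ is $gs_1\cdots s_ng^{-1}\in K$. Let $c_{j,x}$ be the voltage of the
counterclockwise square $(b,t_j,b^{-1},t_j^{-1})$ that starts at $(x,j)$, and let
\[ R_j=\langle\, c_{j,x}\mid x\in\Z_m\,\rangle . \]
\end{defn}

We seek a hamiltonian cycle in $Y_0$. In most cases the plan is:
\begin{enumerate}
\item[I.] Construct a suitable hamiltonian cycle in $Y$ (Lemmas \ref{Mobius} and \ref{EvenBase}).
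\item[II.] Lift and repair it, eliminating one band at a time, to reach $Y_{R_j}$ for
a single~$j$ (Lemma~\ref{Descent} and Proposition~\ref{Even}).
\item[III.] Use the squares of this last band to reach $Y_0$
(Proposition~\ref{OddProper} and Lemma~\ref{Open}).
\end{enumerate}
The main theorem follows from those later results in this way:

\begin{proof}[\textbf{Proof of Theorem~\ref{Main}}]
The hypotheses pass to quotients, so we use induction on $|G|$. Let $S$ be a minimal
generating set. By Theorems \ref{Witte} and \ref{GM}, we may assume that $|G|$ is not
a prime power and that $G'$ is not cyclic.

Suppose $S$ is the union of two nonempty sets that generate subgroups of coprime
orders $r$ and $s$. Then $\Cay(G;S)$ is the cartesian product of two graphs that are
hamiltonian by induction. So it has a spanning subgraph that is a connected Cayley
graph on $\Z_r\times\Z_s$, and this is hamiltonian.

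Hence we may assume that some $b\in S$ does not have prime-power order, and that
$|b|$ is even if $|G|$ is even. Let $N$ be its normal closure. Since $G$ is nilpotent
and not cyclic, $N\ne G$. By induction, $\Cay(G/N;T)$ is hamiltonian. If $|G|$ is odd,
then $M\ge3$, and Proposition \ref{OddAll} or \ref{OddProper} applies.

Suppose $|G|$ is even, so (2) holds. If $G/N$ were cyclic, then each Sylow subgroup
$P$ would be generated by the projections of $b$ and one element of $T$. Then $P'$
would be the normal closure of one commutator, and hence cyclic by (2). This is
impossible, because $G'$ is not cyclic. So $G/N$ is not cyclic, and
Proposition~\ref{Even} applies.
\end{proof}

\section{Preliminaries} \label{Prelim}

\subsection{Facts from group theory}

Let $\beta$ be the automorphism $v\mapsto bvb^{-1}$ of $L$. Recall that a subset of a
nilpotent group generates the group if it generates the abelianization.

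\begin{lem} \label{Basic} \
\begin{enumerate}
\item Every prime divisor of $|b|$ divides $m$. Every prime divisor of $|L|$ divides
both $m$ and $M$.
\item No proper subset of $T$ generates $G/N$.
\item $c_{j,x}=\beta^xc_{j,0}$, and $\beta^{m_p}$ is trivial on the Sylow $p$-subgroup of $L$.
\item $L=R_0+\dots+R_{M-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P$ be the Sylow $p$-subgroup of $G$. If $p\nmid m$, then
$N\cap P=L\cap P=[N\cap P,P]$, so $N\cap P$ is trivial. If $p\nmid M$, then $P$ is the
normal closure of one element, so $P$ is cyclic and $L\cap P$ is trivial.

(2) Such a subset would generate $G/G'$ together with $b$, contrary to the minimality of $S$.

(3) Let $b_j=g_jbg_j^{-1}$. Then $c_{j,x}=b_j^x(b_jb_{j+1}^{-1})b_j^{-x}$, and $b_j\in bL$
acts on $L$ as $\beta$. For the second assertion, note that the $m_p$th power of the
projection of $b$ to $P$ lies in $L$.

(4) The sum $R$ is $\beta$-invariant, so it is normal in $N$. Each conjugate of $b$ is
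$N$-conjugate to one of $b_0,\dots,b_{M-1}$, and these are all congruent modulo $R$.
So $N/R$ is the normal closure of one element, and is therefore cyclic. Now all
conjugates of $b$ are congruent modulo $R$, which means $L\subseteq R$.
\end{proof}

\begin{lem} \label{Chain}
Let $K_0$ be a $\beta$-invariant subgroup of $L$, let $\gamma=\beta^{\pm1}$, and suppose
$a_i\in L$ satisfy $a_{i+1}=\gamma a_i$ for $i\in\Z$. Define
\begin{gather*}
Q=\bigl(K_0+\langle a_i\mid i\in\Z\rangle\bigr)/K_0,\qquad d_p=\dim Q/pQ,\qquad d=\max_pd_p,\\
K_u=K_0+\langle a_1,\dots,a_u\rangle,\qquad n_u=|K_u:K_{u-1}| .
\end{gather*}
\begin{enumerate}
\item $a_1,\dots,a_{d_p}$ is a basis of $Q/pQ$, and $d_p\le m_p$. If $d_p=1$, then all
$a_i$ have the same image in $Q/pQ$.
\item $K_d/K_0=Q$, and $p\mid n_u$ if and only if $u\le d_p$.
\item If $K_0=0$ and $p\mid n_u$, then $n_uK_u\subseteq pK_{u-1}$.
\item If $m$ is odd, then $a_i,a_{i+2},\dots,a_{i+2(d-1)}$ generate $Q$, for every $i$.
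\end{enumerate}
\end{lem}

\begin{proof}
The space $Q/pQ$ is a cyclic $\Z_p[\gamma]$-module on which
$(\gamma-1)^{m_p}=\gamma^{m_p}-1=0$. This gives (1). A subgroup that maps onto $Q/pQ$
contains the Sylow $p$-subgroup of $Q$, so (2) follows. For (3), write
$n_ua_u=\sum_{i<u}k_ia_i$. By linear independence in $Q/pQ$, each $k_i$ is divisible
by $p$. For (4), note that $\gamma$ is a power of $\gamma^2$, so $a_i$ generates each
$Q/pQ$ as a $\Z_p[\gamma^2]$-module.
\end{proof}

\subsection{Remarks on voltage}

Since $L$ is abelian, voltage is additive on integral $1$-cycles, and is preserved
by the projections $Y_{K'}\to Y_K$. The voltage of an oriented $2$-factor is the sum
of the voltages of its cycles. The lifts of a closed walk to $Y_{K'}$ are closed
precisely when its voltage is in $K'$.

The preimage in $Y_{K'}$ of a cycle in $Y_K$ with voltage $\tau$ consists of
$|K:K'+\langle\tau\rangle|$ cycles, with total voltage $|K:K'|\,\tau$. In particular,
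a hamiltonian cycle lifts to a hamiltonian cycle if its voltage generates $K/K'$.
This is the \emph{Factor Group Lemma}. Preimages are always given the lifted orientation.

\subsection{Switches}

\begin{defn}
Let $F$ be an oriented $2$-factor of $Y_K$. A \emph{switch} is a square that has exactly
two edges in $F$, where these edges are opposite and point in opposite directions.
To \emph{flip} it is to subtract from $F$ the boundary of the square, oriented to agree
with these two edges. The result is an oriented $2$-factor that uses the other two
edges instead, and the square is still a switch.

A \emph{frame} is a pair $(F,\W)$, where $\W$ is a set of edge-disjoint switches, such
that the graph $F\cup\W$ is connected.
\end{defn}

A flip merges two cycles if the two edges lie on different cycles, and otherwise
splits one cycle into two. Parts (1) and (2) below are standard arguments from
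Kotzig's theory of Euler tours in $4$-valent graphs \cite{Kot}.

\begin{lem} \label{Frame}
Let $(F,\W)$ be a frame in $Y_K$.
\begin{enumerate}
\item If $F$ has $e$ cycles, then flipping some $e-1$ members of $\W$ gives a
hamiltonian cycle.
\item If hamiltonian cycles can be obtained by flipping $k$ members and $k'$ members
of $\W$, with $k\le k'$, then the same is true for $k,k+2,k+4,\dots,k'$.
\item Suppose $K'\subseteq K$ contains the voltages of the members of $\W$, and the
voltages of closed walks in $F\cup\W$ generate $K/K'$. Then the preimage of $(F,\W)$
is a frame in $Y_{K'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) While there is more than one cycle, connectedness provides a switch that joins
two of them. Flip it.

(2) Suppose the hamiltonian cycles $C$ and $C'$ differ on the nonempty set
$\Delta\subseteq\W$. Flipping a member of $\Delta$ splits $C$ into two cycles. Another
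member of $\Delta$ joins them, since $C'$ is connected. Flipping it too gives a
hamiltonian cycle that is closer to $C'$, and changes the number of flipped switches
by $0$ or $\pm2$.

(3) The first hypothesis ensures that switches lift to switches. The second is the
usual criterion for a regular cover to be connected.
\end{proof}

\subsection{An elementary fact about units}

The next lemma is a variant of Kanold's bound for Jacobsthal's function \cite{Kan}.
The use of characters is familiar from the theory of covering systems (cf.\ \cite{Sun}).

\begin{lem} \label{Units}
Let $q$ be a product of $\omega$ distinct primes, let $\rho=2^\omega-1$, and let
$\delta_1,\dots,\delta_\rho$ be units of $\Z_q$. For each $v\in\Z_q$, there is a set $I$
such that $v+\sum_{i\in I}\delta_i$ is a unit.
\end{lem}

\begin{proof}
Let $\zeta_p$ be a primitive $p$th root of unity. The function
$h(x)=\prod_{p\mid q}(1-\zeta_p^x)$ is nonzero exactly on the units. Expanding gives
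$h=1+\sum_{i=1}^\rho\pm\chi_i$, where each $\chi_i$ is a nontrivial character of $\Z_q$.
Apply all of the operators $f(x)\mapsto f(x+\delta_i)-\chi_i(\delta_i)f(x)$ to $h$.
The result is the nonzero constant $\prod_i(1-\chi_i(\delta_i))$. Its value at $v$ is a
linear combination of the numbers $h(v+\sum_{i\in I}\delta_i)$, so one of these is nonzero.
\end{proof}

\section{Local modifications of a cycle}

\subsection{Gaps}

A \emph{gap} of an oriented hamiltonian cycle $C$ is a square whose two vertical edges
are traversed upward by $C$, and whose horizontal edges are not in $C$. Moving a gap
is analogous to varying the parameter of the cycles in \cite[\S4]{GM}.

\begin{lem} \label{Slide}
Suppose $R_j\subseteq K$, and a hamiltonian cycle $C$ in $Y_K$ has a gap in band $j$.
If a neighboring square in this band has both horizontal edges in $C$, then the gap
can be moved to that square, changing no edges outside the two squares. A move from
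position $x$ to $x+1$ adds $c_{j,x}+c_{j,x+1}$ to the voltage, and the reverse move
subtracts it.
\end{lem}

\begin{proof}
To move right, replace the two subpaths
\[ (x,j),(x,j+1)\quad\text{and}\quad (x+2,j),(x+1,j),(x+1,j+1),(x+2,j+1) \]
with
\[ (x,j),(x+1,j),(x+1,j+1),(x,j+1)\quad\text{and}\quad(x+2,j),(x+2,j+1). \]
Each path keeps its endpoints, and changes by one counterclockwise square.
\end{proof}

\begin{lem} \label{Mobius}
Assume $M$ is odd. Choose one square in each band of $Y$, so that no two share an edge.
Then their vertical edges, together with all horizontal edges not on these squares,
form a hamiltonian cycle. It can be oriented so that the chosen squares are gaps.
\end{lem}

\begin{proof}
Each row is cut into two paths. These join the left side of the chosen square below
to the right side of the chosen square above, and vice versa. Since $M$ is odd, one
upward trip around the torus interchanges left and right.
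\end{proof}

\subsection{Snakes}

A \emph{snake of width $w$} is a path in $Y$ that crosses several consecutive rows,
alternately rightward and leftward, between the same two columns $x$ and $x+w$.
It passes from each row to the next by one vertical edge, called a \emph{turn}.
Its lifts are also called snakes. A snake is \emph{free} in a frame $(F,\W)$ if it is
contained in $F$ and shares no edge with any member of $\W$.

\begin{lem} \label{Detach}
Let $\Sigma$ be a free snake of width $w$ in a frame $(F,\W)$ in $Y_K$, with turns in
the adjacent bands $j$ and $j'$. Number the squares of band $j$ along $\Sigma$ as
$1,\dots,w$, starting from the turn, and let $a_1,\dots,a_w$ be their voltages. Assume
\[ 1\le i<w,\qquad a_1,\dots,a_{i+1}\in K,\qquad R_{j'}\subseteq K. \]
Flip square $i+1$, and add to $\W$ the square of band $j'$ that shares an edge with
square~$1$. The result is a frame that has a cycle of voltage $\pm(a_1+\dots+a_i)$.
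\end{lem}

\begin{proof}
Consecutive rows of $\Sigma$ have opposite directions, and the turn in band $j'$ is at
the far end. So both squares are switches. The flip splits off the boundary of the
rectangle formed by squares $1,\dots,i$. This new cycle meets no old switch, and the
new switch joins it to the remainder of the cycle that contained $\Sigma$.
\end{proof}

We call this \emph{detaching a piece of length $i$} from $\Sigma$. It removes only
horizontal edges of $\Sigma$, and so does a later flip of the new switch.

\subsection{Fingers} \label{FingerSect}

Assume $|G|$ is odd. Fix a band $j$ and an integer $s$. Let $a_i=c_{j,s+i}$, and use the
notation of Lemma~\ref{Chain} with $K_0=0$, so $K_d=R_j$. The numbers $d_p$ and $n_u$ do
not depend on $s$. A \emph{finger of length $u$} is a lift of the directed path
\[ (s+1,j),\dots,(s+u+1,j),\ (s+u+1,j+1),\dots,(s+1,j+1). \]
In $Y_{K_u}$, it runs around $u$ squares, with voltages $a_1,\dots,a_u$. If it lies in an
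oriented $2$-factor and $u\ge2$, then square $u-1$ is a switch, which we call its
\emph{joint}. Flipping the joint subtracts $a_{u-1}$ from the total voltage, splits off
a $4$-cycle of voltage $a_u$, and leaves a finger of length $u-2$.

A single finger suffices to reach $Y_0$ if the voltage avoids one value for each prime:

\begin{lem} \label{OneFinger}
For each prime $p$ dividing $|R_j|$, there exist a nonzero homomorphism
$\varphi_p\colon R_j\to\Z_p$ and $\lambda_p\in\Z_p$, with the following property.
If a hamiltonian cycle in $Y_{R_j}$ contains a finger of length $2\lfloor d/2\rfloor$,
and its voltage $\tau$ satisfies $\varphi_p(\tau)\ne\lambda_p$ for all $p$, then $Y_0$ is
hamiltonian.
\end{lem}

\begin{proof}
Let $\tau_d=\tau$. For $u=d,\dots,1$, define
\[
(\theta_u,\ \tau_{u-1})=
\begin{cases}
(\tau_u,\ \ n_u\tau_u)&\text{if $u$ is odd},\\
\bigl(\tau_u-a_u,\ \ n_u\tau_u-(n_u-1)a_{u-1}\bigr)&\text{if $u$ is even}.
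\end{cases}
\]
Suppose that each $\theta_u$ generates $K_u/K_{u-1}$. We show, by downward induction,
that $Y_{K_u}$ has a hamiltonian cycle with voltage $\tau_u$ and a finger of length
$2\lfloor u/2\rfloor$. If $u$ is odd, then the Factor Group Lemma takes us from $u$ to
$u-1$. If $u$ is even, flip the joint. The two resulting cycles have voltages $a_u$ and
$\theta_u-a_{u-1}$, so each lifts to a single cycle in $Y_{K_{u-1}}$. Merge these by
flipping one lift of the joint back. The voltage is now $\tau_{u-1}$, and each of the
other $n_u-1\ge1$ lifts provides a finger of length $u-2$.

It remains to ensure that $\theta_u\notin K_{u-1}+pK_u$ whenever $u\le d_p$. If $u<d_p$,
then $n_{u+1}\tau_{u+1}\in pK_u$ by Lemma~\ref{Chain}(3), so
$\theta_u\equiv\pm a_u\pmod{pK_u}$, and the condition is automatic. For $u=d_p$, choose
$\varphi_p$ to vanish on $K_{u-1}$, with $\varphi_p(a_u)=1$. We have $\theta_u=A\tau+B$,
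where $A=n_{u+1}\cdots n_d$ is prime to $p$, and $B$ does not depend on $\tau$. So
$\varphi_p(\theta_u)=0$ for only one value $\lambda_p$ of $\varphi_p(\tau)$.
\end{proof}

With several fingers, no condition on the voltage is needed until the last step:

\begin{lem} \label{Fingers}
Let $2\le u\le d$ and $n=n_u$. Suppose a hamiltonian cycle $C$ in $Y_{K_u}$ has voltage
$\tau$ and contains $r\ge2$ disjoint fingers of length $u$. Let $k$ be even, with
$n-1\le k\le(r-1)(n-1)$. Then $Y_{K_{u-1}}$ has a hamiltonian cycle of voltage
$n\tau-ka_{u-1}$. It agrees with the preimage of $C$ away from the $r$ fingers, and has
$k$ disjoint fingers of length $u-2$ whose vertices lie over them.
\end{lem}

\begin{proof}
The cycle $C$ and the $r$ joints form a frame that contains a square of voltage $a_u$.
So the preimage $(F,\W)$ is a frame, with $rn$ switches. The number of cycles of $F$
divides the odd number $n$. Hence Lemma~\ref{Frame}(1) gives a hamiltonian cycle in
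which the number of flipped switches is even and at most $n-1$.

Now flip all of $\W$ instead. Each of the $r$ cycles of voltage $a_u$ has a connected
preimage, so there are at most $r+n$ cycles. We therefore obtain a hamiltonian cycle
by flipping at most $r+n-1$ switches back, and this leaves at least $(r-1)(n-1)$ flipped.
By Lemma~\ref{Frame}(2), there is a hamiltonian cycle with exactly $k$ flipped switches.
\end{proof}

\section{Groups of odd order}

In this section, $|G|$ is odd. Since $m$ is odd and is not a prime power, we have
\[ m\ge15\qquad\text{and}\qquad 5\le\mu\le m/3 . \]

\begin{prop} \label{OddAll}
If $R_j=L$ for every $j$, then $Y_0$ is hamiltonian.
\end{prop}

\begin{proof}
By Lemma~\ref{Mobius}, we may assume $L\ne0$. Let $q$ be the product of the $\omega$
primes that divide $|L|$. Take $\varphi_p$ and $\lambda_p$ from Lemma~\ref{OneFinger},
for band $0$ and $s=0$. Let $D=2\lfloor d/2\rfloor\le\mu$.

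On $L/pL$, the map $\beta$ is unipotent, so $1+\beta$ is invertible. Hence, for each
$j$, the elements $c_{j,y}+c_{j,y+1}$ span $L/pL$, so $\varphi_p$ is nonzero on one of
them. This condition depends only on $y$ modulo $m_p$. By the Chinese Remainder
Theorem, there is a position $y_j$ with
\[ \varphi_p(c_{j,y_j}+c_{j,y_j+1})\ne0\quad\text{for all $p\mid q$.} \]

If $M\ge5$, let $J=\{2,4,\dots,M-3\}$. Then $\#J=(M-3)/2\ge2^\omega-1$, because
$M\ge q\ge3\cdot5^{\omega-1}$. If $M=3$, then $q=3$, and we let $J=\{1\}$. In this case,
$D\le m_3$ and $m\ge5m_3$, so we may choose $y_1$ with $D+2\le y_1<m$.

Apply Lemma~\ref{Mobius}, with the gap of band $0$ at $D+1$, and the gap of band $j$ at
$y_j$ for $j\in J$. Choose the other gaps one at a time, sharing no edge with a gap
already chosen, with squares $1,\dots,D$ of band $0$, or with square $y_j+1$ of any band
$j\in J$. This excludes at most $D+3<m$ positions each time.

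The resulting cycle has a finger of length $D$ in band $0$. For any subset of $J$, we
can move the corresponding gaps one step to the right without disturbing the finger.
Identify $\prod_{p\mid q}\Z_p$ with $\Z_q$. By Lemmas \ref{Slide} and \ref{Units}, some
subset gives a voltage $\tau$ with $\varphi_p(\tau)\ne\lambda_p$ for all $p$. So
Lemma~\ref{OneFinger} applies.
\end{proof}

Now assume that some $R_j$ is a proper subgroup of $L$. Shift the indices so that
$R=R_{M-2}\ne L$. Replacing $b$ with $b^{-1}$ if necessary, assume
$0\le\kappa\le(m-1)/2$. Let $w=\lfloor m/3\rfloor+1$ and $\nu=\mu-2$. Then
\begin{equation} \label{Room}
\mu<w\le(m-3)/2\qquad\text{and}\qquad m-2\nu\ge w+3 .
\end{equation}

We define a hamiltonian cycle $C_0$ in $Y$ by Lemma~\ref{Mobius}. For $0\le j\le M-2$,
the gap of band $j$ is at $0$ if $j$ is even, and at $w+1$ if $j$ is odd. The gap of band
$M-1$ is at $w+1+\kappa$ or $w+2+\kappa$, chosen to avoid
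\begin{equation} \label{Avoid}
w+1\qquad\text{and}\qquad m-1,\ m-3,\ \dots,\ m-2\nu+1 .
\end{equation}
This choice is possible by \eqref{Room}. The last gap removes an edge of row $M-1$ whose
position is between $w+2$ and $m$, and an edge of row $0$ whose position is $w+1$ or
$w+2$. So Lemma~\ref{Mobius} does apply, and $C_0$ contains a snake $\Sigma$ of width $w$,
in columns $1,\dots,w+1$ and rows $0,\dots,M-1$. Let $\Sigma_j$ be the part of $\Sigma$
in rows $j,\dots,M-1$, directed as in $C_0$.

\begin{lem} \label{Descent}
$Y_R$ has a hamiltonian cycle that contains three lifts of $\Sigma_{M-2}$, and traverses
upward every lift of the two vertical edges of $C_0$ in band $M-2$.
\end{lem}

\begin{proof}
Let $L_j=R_j+\dots+R_{M-2}$, so $L_0=L$ and $L_{M-2}=R$. We construct a hamiltonian cycle
$C_j$ in $Y_{L_j}$, such that $C_j=C_0$ if $L_j=L$, and $C_j$ contains three lifts of
$\Sigma_j$ otherwise. No vertical edge of band $M-2$ is ever removed or reversed, so
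$C_{M-2}$ will be the desired cycle.

Suppose $C_j$ is given, with $j\le M-3$. If $L_{j+1}=L_j$, let $C_{j+1}=C_j$. Otherwise,
number the squares of band $j$ along $\Sigma$ as in Lemma~\ref{Detach}, and extend the
numbering to all integers, so square $0$ is the gap. Let $a_i$ be the voltage of square
$i$, and use the notation of Lemma~\ref{Chain} with $K_0=L_{j+1}$. Then $K_d=L_j$, with
$1\le d\le\mu<w$, and $n_u\ge3$ for $1\le u\le d$. Pieces will be detached in band $j$,
with $j'=j+1$, so all switches of our frames will have voltage in $K_0$. By
Lemma~\ref{Frame}(1), it suffices to find a frame in $Y_{K_0}$ with three free lifts
of $\Sigma_j$.

\medskip\noindent\textbf{Case 1.} \emph{Assume $L_j\ne L$.}
Start with $(C_j,\emptyset)$, and detach a piece of length $d$ from one lift of $\Sigma_j$.
For $u=d$, we now have
\begin{equation} \label{Stage}
\begin{gathered}
\text{a frame in $Y_{K_u}$ with at least two free lifts of $\Sigma_j$}\\
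\text{and a detached piece of voltage $\pm(a_1+\dots+a_u)$.}
\end{gathered}
\end{equation}
Given \eqref{Stage}, detach a piece of length $u-1$ from one free lift (unless $u=1$),
and pass to the preimage in $Y_{K_{u-1}}$. This is a frame, by Lemma~\ref{Frame}(3),
because $a_1+\dots+a_u$ generates $K_u/K_{u-1}$. The new piece lifts to cycles of the same
voltage, and the other free snake has $n_u\ge3$ free lifts. Repeating this, we reach
$Y_{K_0}$ with three free lifts.

\medskip\noindent\textbf{Case 2.} \emph{Assume $L_j=L$.}
There is only one copy of $\Sigma_j$, so we begin on the other side of the gap.
By \eqref{Room}, squares $-2,-4,\dots,-2\nu$ are switches of $C_0$ that are disjoint from
$\Sigma$. Flipping them splits off $4$-cycles around squares $-1,-3,\dots,1-2\nu$.
The square directly above each of these $4$-cycles has its top edge in $C_0$; when
$j=M-3$, this is the purpose of \eqref{Avoid}. Its vertical edges are unused. So it is a
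switch, after the $4$-cycle is reversed if necessary. These $\nu$ switches give a frame
$(F,\W)$ in $Y$ in which $\Sigma$ is free.

Let $Z$ be obtained from $F\cup\W$ by deleting the edges and inner vertices of $\Sigma$.
It consists of a path with the $4$-cycles attached to it, so it is connected. Therefore,
every element of
\[ V=\langle a_{-1},a_{-3},\dots,a_{1-2\nu}\rangle \]
is the voltage of a closed walk in $Z$.

Let $e=\max(d-2,0)$. In addition to the listed generators of $V$, the group $V+K_e$
contains $a_1$ if $d\ge3$, and also $a_3$ if $d\ge5$. Since $d\le\nu+2$ and $\nu\ge3$, it
contains $a_i$ for at least $d$ consecutive odd values of $i$. So $V+K_e=L$, by
Lemma~\ref{Chain}(4). Hence $V\cap K_u$ generates $K_u/K_{u-1}$ for $e<u\le d$. Closed
walks in $Z$ with these voltages lift to closed walks in $Y_{K_u}$. Thus,
Lemma~\ref{Frame}(3) applies at these steps as long as the frame contains the preimage
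of $Z$.

If $d\le2$, simply take the preimage of $(F,\W)$ in $Y_{K_0}$. If $d\ge3$, take the preimage
in $Y_{K_{d-1}}$, which has at least three free lifts of $\Sigma_j$. Detach a piece of
length $d-2$ from one of them. This leaves the preimage of $Z$ intact, so we may pass
to $Y_{K_{d-2}}$. Now \eqref{Stage} holds with $u=d-2$, and we finish as in Case~1.
\end{proof}

\begin{prop} \label{OddProper}
If $R_j\ne L$ for some $j$, then $Y_0$ is hamiltonian.
\end{prop}

\begin{proof}
Take the cycle in $Y_R$ from Lemma~\ref{Descent}, and use the notation of
\S\ref{FingerSect} for band $M-2$. We may assume $R\ne0$. Each of the three lifts of
$\Sigma_{M-2}$ has a gap at position $w+1$ beside its turn. By Lemma~\ref{Slide}, these
gaps can be moved independently to any of the positions $1,\dots,w+1$. Let $c=c_{M-2,0}$.
If $d_p=1$, then each step to the right adds $2c$ to the voltage, modulo $pR$.

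If $d=1$, then $R=\langle c\rangle$. The total number of leftward steps can be anything
from $0$ to $3w$, and $3w>m$. Every prime divisor of $|R|$ divides $m$, so some choice
gives a voltage that generates $R$, and the Factor Group Lemma applies.

Assume $d\ge2$, and let $0\le s\le w-d$. A gap at position $s+u+1$ provides a finger of
length $u$. So we can place the gaps in such a way that, for $u=d$, the cycle contains
the following disjoint fingers:
\begin{equation} \label{Stock}
\begin{cases}
\text{two of length $u$ and one of length $u-1$}&\text{if $u\ge3$},\\
\text{three of length $2$}&\text{if $u=2$}.
\end{cases}
\end{equation}
Let $\tau_d$ be its voltage. If $u\ge3$, apply Lemma~\ref{Fingers} with $r=2$ and
$k=k_u=n_u-1$. This produces $n_u\ge3$ fingers of length $u-1$ and $n_u-1\ge2$ of length
$u-2$, so \eqref{Stock} holds for $u-1$. When $u=2$, apply the lemma with $r=3$; here $k_2$
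may be either $n_2-1$ or $n_2+1$. We obtain a hamiltonian cycle in $Y_{K_1}$ whose voltage
$\tau_1$ is determined by
\[ \tau_{u-1}=n_u\tau_u-k_ua_{u-1}. \]
Since $K_1=\langle a_1\rangle$, it suffices to choose $s$ and $k_2$ so that
$\tau_1\notin pK_1$ for every prime $p$ dividing $|R|$.

If $d_p\ge2$, then $\tau_1\equiv\pm a_1\pmod{pK_1}$ for all choices, by Lemma~\ref{Chain}(3).

If $d_p=1$, then $A=n_2\cdots n_d$ is prime to $p$, and each $a_i$ is congruent to $c$
modulo $pR$. Increasing $s$ by $1$ moves all three gaps, so it adds $6Ac$ to $\tau_1$,
modulo $pR$. For $p=3$, the class of $\tau_1$ is therefore independent of $s$. The two
choices of $k_2$ give classes that differ by $2c$, so we can fix $k_2$ to deal with this prime.

Let $q$ be the product of the primes $p\ge5$ with $d_p=1$. We may assume $q>1$. The
remaining requirement has the form $\gcd(B+6As,q)=1$, for some integer $B$. Since $6A$ is
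a unit of $\Z_q$, and $\Z_q$ has at least three units, any $q-2$ consecutive values of $s$
include a solution. A prime $p$ with $d_p=d$ does not divide $q$, so
$m\ge qm_p\ge q\max(3,d)$. Hence the number of available values of $s$ is
\[ w-d+1>m\Bigl(\frac13-\frac1q\Bigr)+1\ge q-2 . \qedhere \]
\end{proof}

\section{Groups of even order} \label{EvenSect}

In this section, $|b|$ is even, $G/N$ is not cyclic, and every subgroup of $G'$ is normal
in $G$. Thus $m\ge6$ is even, and either $M\in\{4,8\}$ or $M\ge9$.

The \emph{label} of band $j$ is the element $t\in T$ with $t_j=t^{\pm1}$. Each $c_{j,x}$ is
conjugate to $[b,t]^{\pm1}$. So $R_j=\langle[b,t]\rangle$ depends only on the label, and is
generated by each $c_{j,x}$.

\begin{defn}
An oriented hamiltonian cycle in $Y_K$ is \emph{parallel} if it has no vertical edge in
band $M-1$, and there are positions $x$ and $y$, with $x-y\not\equiv0,\pm1\pmod m$, such that:
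\begin{itemize}
\item it omits the horizontal edges at position $x$ in row $M-1$, and at position $y$
in row $M$, and
\item it traverses all other horizontal edges of these two rows rightward.
\end{itemize}
\end{defn}

\begin{lem} \label{EvenBase}
$Y$ has a parallel hamiltonian cycle. If $M\ge8$, it can be chosen to contain two disjoint
snakes of width at least $2$ in rows $1,\dots,M-4$.
\end{lem}

\begin{proof}
For $0\le j\le M-4$, let $x_j=0$ if $j$ is even, and $x_j=3$ if $j$ is odd. Begin with the
$2$-factor whose cycles are rows $0,\dots,M-1$. If $M$ is even, replace rows $M-3$ and $M-2$
with one zigzag cycle. This uses all vertical edges of band $M-3$, the edges of row $M-3$
whose positions have the parity of $x_{M-4}$, and the edges of row $M-2$ whose positions
have the other parity. There is now an odd number of cycles. Orient them alternately,
with the first and last directed rightward.

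Merge consecutive cycles by flipping edge-disjoint switches. In band $j\le M-4$, use position
$x_j$; this determines $y$. In band $M-2$, use a position $x\not\equiv y,y\pm1$. This is possible
even when the parity of $x$ is prescribed, because $m\ge6$. If $M$ is odd, use any position
other than $x$ and $x_{M-4}$ in band $M-3$. The two snakes occupy columns $1,2,3$ and
columns $4,\dots,m$.
\end{proof}

\begin{lem} \label{Open}
Let $R=R_{M-1}$. If $Y_R$ has a parallel hamiltonian cycle $C$, then $Y_0$ is hamiltonian.
\end{lem}

\begin{proof}
Let $c=c_{M-1,0}$, so $R=\langle c\rangle$. By Lemma~\ref{Chain}(1), every square of band
$M-1$ has voltage congruent to $c$ modulo $pR$, for each prime $p$.

Suppose a hamiltonian cycle uses both horizontal edges of such a square in the same
direction, and neither vertical edge. Replacing the horizontal edges with the vertical
ones, and reversing one of the two remaining paths, gives another hamiltonian cycle.
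Call this a \emph{twist}. Modulo $2$, the two cycles differ by the boundary of the square,
so their voltages differ by $c$ modulo $2R$. The square is a gap for one orientation of
the new cycle.

A component of band $M-1$ in $Y_R$ is a prism with $km$ squares, for some $k$. Let
$\Lambda_1,\dots,\Lambda_{2k}$ be, from left to right, its maximal runs of squares that have
both horizontal edges in $C$. Their lengths alternate between two positive numbers with
sum $m-2$, so we may assume that $\Lambda_1$ has at least $m/2-1$ squares. Call the two
horizontal paths of a run its \emph{sides}. The omitted edges alternate between the two
rows. Hence the edges of $C$ in the prism form directed paths $A_1,\dots,A_{2k}$, where $A_i$
contains a side of $\Lambda_i$ and then a side of $\Lambda_{i+1}$ (subscripts modulo $2k$).

Deleting the sides of $\Lambda_1$ from $C$ leaves two paths. The one leading from $A_1$ to
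$A_{2k}$ contains the side of $\Lambda_2$ on $A_1$, and also the side of $\Lambda_{2k}$ on $A_{2k}$.
Each of $A_2,\dots,A_{2k-1}$ lies within one of the two paths. Since the list
$\Lambda_2,\dots,\Lambda_{2k}$ has odd length, its members cannot all have one side in each path.
So some $\Lambda_i$ has both sides in the same path. Twist a square of $\Lambda_i$, reversing
only a part of that path. The resulting cycle $C'$ still traverses both sides of $\Lambda_1$
rightward.

Now twist the leftmost square of $\Lambda_1$, in either $C$ or $C'$, to create a gap. If $|R|$
is even, choose between them so that the resulting voltage $\tau$ is not in $2R$. Moving
the gap $i$ steps along $\Lambda_1$ gives a voltage congruent to $\tau+2ic$ modulo $pR$, for every
prime $p$. The product $q$ of the odd primes dividing $|R|$ is a divisor of $m/2$. So at least
$\max(q-1,1)$ consecutive values of $i$ are available. If $q>1$, then $\Z_q$ has at least two
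units. Hence one of these values gives a generator of $R$, and the Factor Group Lemma applies.
\end{proof}

\begin{prop} \label{Even}
$Y_0$ is hamiltonian.
\end{prop}

\begin{proof}
\textbf{Case 1.} \emph{Assume $M\ge8$.}
We first arrange that every element of $T$ labels one of the bands $1,\dots,M-5$. If $M\ge9$,
these bands connect $M-4>M/2$ elements of $G/N$, so their labels generate $G/N$, and
Lemma~\ref{Basic}(2) applies. If $M=8$, then $\#T$ is $2$ or $3$, and it suffices to find three
consecutive bands that carry all of the labels. This is clear if $\#T=2$. If $\#T=3$, then
$G/N$ is elementary abelian, so consecutive labels differ. They cannot merely alternate
between two elements, so some three consecutive labels are distinct.

Choose $h\in\{1,\dots,M-5\}$ with $R_h=R_{M-1}$. For an interval $I\subseteq\{1,\dots,M-5\}$
containing $h$, let $L_I=\sum_{j\in I}R_j$. Consider the assertion:
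\begin{equation} \label{TwoSnakes}
\begin{gathered}
\text{$Y_{L_I}$ has a parallel hamiltonian cycle that contains}\\
\text{two disjoint snakes of width $\ge2$ whose turns are in the bands of $I$.}
\end{gathered}
\end{equation}
For the whole interval, $L_I=L$, so this holds by Lemma~\ref{EvenBase}.

Suppose \eqref{TwoSnakes} holds for $I\ne\{h\}$. Let $j\ne h$ be an endpoint of $I$, and let
$I'=I\setminus\{j\}$. If $L_{I'}=L_I$, just shorten the snakes. Otherwise, detach a piece of
length $1$ from one snake, using band $j$ and its neighbor $j'\in I'$. The voltage of the piece
generates $R_j$, so the preimage in $Y_{L_{I'}}$ is a frame. The other snake has at least two
free lifts. The flips of Lemma~\ref{Frame}(1) affect neither these lifts nor band $M-1$, so
\eqref{TwoSnakes} holds for $I'$.

By induction it holds for $\{h\}$, and Lemma~\ref{Open} applies.

\medskip\noindent\textbf{Case 2.} \emph{Assume $M=4$.}
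The two labels alternate, and $L=R_0+R_1$ is a $2$-group. If $L$ is cyclic, we may shift the
indices so that $L=R_3$. Then Lemmas \ref{EvenBase} and \ref{Open} apply.

Assume $L$ is not cyclic, so $c_{0,0}$ and $c_{1,0}$ form a basis of $L/2L$. Then $n=|L:R_1|$
is even. In the relation $nc_{0,0}=kc_{1,0}$, the integer $k$ must also be even, so
$nL\subseteq2R_1$.

Orient the four rows of $Y$ alternately, and flip the squares at positions $0,3,0$ in bands
$0,1,2$. This gives a hamiltonian cycle with two disjoint snakes in rows $0,1,2$. For
$r\in\{1,2\}$, detach a piece of length $1$ from each of $r$ snakes, with $j=0$ and $j'=1$.
The preimage in $Y_{R_1}$ is a frame, in which each piece lifts to a single cycle.

Let $\tau_r$ be the voltage of the remaining cycle in $Y$. Up to sign, $\tau_2-\tau_1$ is the sum
of two generators of the cyclic $2$-group $R_0$, so it lies in $2L$. Hence
$e_r=|L:R_1+\langle\tau_r\rangle|$ has the same parity for both values of $r$. Choose $r$ so that
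the number $e_r+r$ of cycles in the preimage is even.

The total voltage of these cycles is in $nL\subseteq2R_1$. Lemma~\ref{Frame}(1) merges them by
an odd number of flips, each of which adds a generator of $R_1$. So the resulting hamiltonian
cycle has a voltage that generates $R_1$, and the Factor Group Lemma applies.
\end{proof}

\end{document}
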